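\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}

\title{Linking numbers in dihedral covers from the Wirtinger relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an irregular dihedral $3$-fold cover of $S^3$ branched along a knot. Cahn and Kjuchukova expressed the linking number of two curves in $M$ through the solution of a linear system read off from a link diagram. We give a short proof of their formula. It uses no cell structure and no list of local configurations. The system comes from a single computation with the Wirtinger relation, and the formula is the value of an additive function on the word spelled by one of the curves.
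\end{abstract}

\maketitle

\section{Introduction}

Suppose $K$ and $L$ are disjoint oriented knots in a closed oriented three-manifold $M$, and that both vanish in $H_1(M;\Q)$. Choose a 2-chain $\Sigma$ with $\partial\Sigma=NL$ for some $N>0$. The linking number of the two knots is $\lk(K,L)=\frac1N\,K\cdot\Sigma$.

By work of Hilden, Hirsch and Montesinos~\cite{Hilden,Hirsch,Montesinos}, any connected $M$ admits an irregular dihedral 3-fold covering map $f\colon M\to S^3$ branched along a knot $\alpha$. Cahn and Kjuchukova~\cite[Theorem 2]{CK} found a formula for the linking numbers between lifts of two disjoint knots $\gamma,\delta\subset S^3-\alpha$, which they call \emph{pseudo-branch curves}. We reprove it as Theorem~\ref{main}.

The use of linking numbers in such covers goes back to Reidemeister~\cite{Reidemeister}. Perko~\cite{Perko} computed them for the branch curves by lifting the cone on the knot to a cell structure on $M$. The proof in~\cite{CK} extends his method. It draws and labels the lifted cells above each kind of crossing, then reads boundaries and intersections from twenty-four configurations. The later versions for $p$-fold dihedral covers~\cite{CCCDK} and cyclic covers~\cite{CKcyclic} also rest on the lifted cell structure.

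Our proof is closer to the algebraic approach of Hartley and Murasugi~\cite{HM}, who obtained linking numbers of branch curves through the Reidemeister--Schreier method. From that approach we take the idea of treating a linking number as the value of a homomorphism prescribed on meridians. The weights used below are crossed homomorphisms, as in Fox's free calculus~\cite{Fox}. What we add is the observation that, if all three lifts of the base point are kept, the unknowns of~\cite{CK} are the weights of lifted Wirtinger generators and the equations of~\cite{CK} are the Wirtinger relations. No presentation of the group of the cover has to be computed. We assume only the Wirtinger presentation and standard facts about covering spaces and intersection numbers.

\subsection{Notation and the main theorem}\label{statement}
Fix a diagram of the oriented link $\alpha\cup\gamma\cup\delta$. Let $k_0,\dots,k_{m-1}$ and $g_0,\dots,g_{s-1}$ be the consecutive arcs of $\alpha$ and of $\gamma$ in the diagram of $\alpha\cup\gamma$. The crossings of $\delta$ under $\alpha\cup\gamma$ cut $\delta$ into consecutive arcs $h_0,\dots,h_{t-1}$. Subscripts are read cyclically. As in~\cite{CK}, we take $\alpha$ to have an even number of self-crossings, adding a kink if needed. We orient $M$ by lifting the orientation of $S^3$.

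The cover is given by a nontrivial Fox coloring, which assigns to $k_i$ a color $c(i)\in\{1,2,3\}$. It has sheets $1,2,3$, and lifted paths obey the following \emph{sheet rule}: passing under $k_n$ exchanges the two sheets other than $c(n)$, and passing under $\gamma$ or $\delta$ changes nothing. Let $\gamma_j$ be the lift of $\gamma$ starting in sheet $j$ over $g_0$, and $\delta_k$ the lift of $\delta$ starting in sheet $k$ over $h_0$. We fix $j$ and $k$ and assume that these two lifts are closed; Section~\ref{fewer} removes this assumption. Write $l^g(i)$ for the sheet of $\gamma_j$ over $g_i$, and $l^h(i)$ for the sheet of $\delta_k$ over $h_i$.

The coloring condition says that $c(i)$ also obeys the sheet rule as we travel along $\alpha$. Call the two sheets other than $c(0)$, in either order, $w(0)$ and $\bar w(0)$. Carry them along $\alpha$ by the sheet rule to get $w(i)$ and $\bar w(i)$. These labels close up, since a full trip around $\alpha$ gives an even permutation fixing $c(0)$, which must be the identity.

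Let $e_1,e_2,e_3$ be the standard orthonormal basis of $\Q^3$, and write $z(r)$ for the $r$th coordinate of a vector $z$. Put
\[
u_i=e_{w(i)}-e_{\bar w(i)},\qquad v_i=e_{l^g(i)}.
\]
Given $x=(x_0,\dots,x_{m-1})\in\Q^m$, attach to a crossing of sign $\epsilon$ the vector
\begin{equation}\label{z}
z=\begin{cases}x_nu_n&\text{if the over-arc is }k_n,\\ \epsilon\, v_n&\text{if the over-arc is }g_n.\end{cases}
\end{equation}
Denote by $z_i$ and $z_i^\delta$ the vectors attached to the crossings at the heads of $k_i$ and $h_i$.

\begin{prop}\label{solvable}
The curve $\gamma_j$ vanishes in $H_1(M;\Q)$ if and only if some $x\in\Q^m$ satisfies
\begin{equation}\label{system}
x_i-x_{i+1}=\langle u_i,z_i\rangle\qquad(0\le i<m).
\end{equation}
\end{prop}

\begin{thm}[Cahn--Kjuchukova]\label{main}
Suppose $\gamma_j$ and $\delta_k$ are rationally null-homologous. Then \eqref{system} has a solution, and for every solution,
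\begin{equation}\label{formula}
\lk(\gamma_j,\delta_k)=\sum_{i=0}^{t-1}z_i^\delta\bigl(l^h(i)\bigr).
\end{equation}
\end{thm}

\subsection{Comparison with the original statement}
In~\cite{CK}, these results are written using six functions $\epsilon_1,\dots,\epsilon_6$. The middle column of Table~\ref{signs} recalls their definitions, and the last column restates each definition in terms of the vectors above.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Crossing&Definition in~\cite{CK}&Vector form\\ \hline
$k_i$ under $k_n$, three colors&$\epsilon_1=-1$ if $w(n)=c(i)$, else $1$&$u_n=\epsilon_1(e_{c(i+1)}-e_{c(i)})$\\
&$\epsilon_2=1$ if $w(i)=c(n)$, else $-1$&$u_i=\epsilon_2(e_{c(n)}-e_{c(i+1)})$\\ \hline
$k_i$ under $k_n$, one color&$\epsilon_3=-1$ if $w(i)=w(n)$, else $1$&$u_n=-\epsilon_3u_i$\\ \hline
$k_i$ under $g_n$&$\epsilon_4=1,0,-1$ as $l^g(n)=w(i),c(i),\bar w(i)$&$\langle u_i,v_n\rangle=\epsilon_4$\\ \hline
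$h_i$ under $k_n$&$\epsilon_5=1,0,-1$ as $l^h(i)=w(n),c(n),\bar w(n)$&$u_n(l^h(i))=\epsilon_5$\\ \hline
$h_i$ under $g_n$&$\epsilon_6=1$ if $l^h(i)=l^g(n)$, else $0$&$v_n(l^h(i))=\epsilon_6$\\ \hline
\end{tabular}
\vskip .1in
\caption{The signs of Cahn and Kjuchukova.}\label{signs}
\end{table}

Thus $\langle u_i,u_n\rangle$ equals $-\epsilon_1\epsilon_2$ at a crossing with three colors and $-2\epsilon_3$ at a crossing with one color. At the first three kinds of crossing in the table, \eqref{system} therefore reads
\[
x_i-x_{i+1}+\epsilon_1\epsilon_2x_n=0,\qquad
x_i-x_{i+1}+2\epsilon_3x_n=0,\qquad
x_i-x_{i+1}=\epsilon\,\epsilon_4,
\]
respectively. This is the system of~\cite[Proposition 1]{CK}. In \eqref{formula}, a crossing of $\delta$ under $k_n$ contributes $\epsilon_5x_n$, a crossing under $\gamma$ contributes $\epsilon\,\epsilon_6$, and a self-crossing of $\delta$ contributes nothing. So \eqref{formula} agrees term by term with~\cite[Theorem 2]{CK}.

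\subsection{Outline of the article}
Section~\ref{weights} identifies \eqref{system} with the Wirtinger relations. Proposition~\ref{solvable} is proved in Section~\ref{null} and Theorem~\ref{main} in Section~\ref{evaluate}. Section~\ref{example} contains an example.

\section{Weights of lifted paths}\label{weights}

\subsection{Meridians and their lifts}
Let $X=S^3-(\alpha\cup\gamma)$ and $\tilde X=f^{-1}(X)$. Take a base point $*$ far above the diagram, and call its preimages $1,2,3$. Sheet $r$ consists of the points reached from $r$ by lifting straight lines of sight from $*$. We multiply loops from left to right. For a loop $y$ at $*$, write $y^{(r)}$ for its lift starting at $r$, and $r\cdot y$ for the endpoint of this lift.

Let $a_i$ and $b_i$ be the positive Wirtinger meridians of $k_i$ and $g_i$. By definition of the cover, $a_i$ fixes $c(i)$ and exchanges $w(i)$ with $\bar w(i)$, while $b_i$ fixes every sheet. The \emph{letter} of a crossing of sign $\epsilon$ is $q=a_n^{\epsilon}$ or $q=b_n^{\epsilon}$, according as the over-arc is $k_n$ or $g_n$. The sheet rule at that crossing is then $r\mapsto r\cdot q$. We use three standard facts. For the first two see~\cite[Section 3.D]{Rolfsen}; the third is the local form of a branched cover.

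\begin{enumerate}[label=(\alph*)]
\item The group $\pi_1(X,*)$ is presented by the generators $a_i,b_i$ and one relation $yq=qy'$ for each crossing of $\alpha\cup\gamma$. Here $q$ is the letter of the crossing, and $y,y'$ are the meridians of the incoming and outgoing under-arcs.
\item The curve $\delta$, joined to $*$ from $h_0$, represents $q_0q_1\cdots q_{t-1}$, where $q_i$ is the letter at the head of $h_i$.
\item The loops $a_i^{(c(i))}$ and $(a_i^2)^{(w(i))}$ are meridians of the two components of $f^{-1}(\alpha)$. The loop $b_i^{(r)}$ is a positive meridian of the lift of $g_i$ in sheet $r$.
\end{enumerate}

\subsection{The relation at a crossing}
A \emph{weight} assigns a rational number $|y|_r$ to each path $y^{(r)}$, depending only on $r$ and the class of $y$ in $\pi_1(X,*)$, and is additive under concatenation:
\[
|y_1y_2|_r=|y_1|_r+|y_2|_{r\cdot y_1}.
\]

\begin{lem}\label{key}
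A vector $x\in\Q^m$ solves \eqref{system} if and only if there is a weight with
\begin{equation}\label{gens}
|a_i|_r=x_iu_i(r),\qquad |b_i|_r=v_i(r)\qquad\text{for all $i$ and $r$}.
\end{equation}
This weight satisfies $|q|_r=z(r)$ at every crossing with letter $q$ and vector $z$.
\end{lem}

\begin{proof}
Extend \eqref{gens} additively to the free group on the $a_i$ and $b_i$, counting a lifted generator negatively when it is traversed backwards. Then
\[
|a_n^{-1}|_r=-x_nu_n(r\cdot a_n^{-1})=x_nu_n(r),\qquad |b_n^{-1}|_r=-v_n(r).
\]
Comparing with \eqref{z} gives $|q|_r=z(r)$ for either sign of crossing. By (a), the extension descends to $\pi_1(X,*)$ exactly when $|yq|_r=|qy'|_r$ for every relation and every $r$, that is, when
\begin{equation}\label{relation}
|y|_r-|y'|_{r\cdot q}=z(r)-z(r\cdot y).
\end{equation}
Our labels obey the sheet rule, so $u_{i+1}(r\cdot q)=u_i(r)$ at the head of $k_i$, and $v_{i+1}(r\cdot q)=v_i(r)$ at the head of $g_i$. Hence for $y=b_i$, both sides of \eqref{relation} vanish. For $y=a_i$, which exchanges $w(i)$ and $\bar w(i)$, equation \eqref{relation} becomes
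\[
(x_i-x_{i+1})\,u_i(r)=\langle u_i,z_i\rangle\,u_i(r).
\]
Since $u_i\neq0$, this holds for all $r$ exactly when the $i$th equation of \eqref{system} does.
\end{proof}

\section{Detecting null-homologous lifts}\label{null}

Suppose $x$ solves \eqref{system}, and take the weight of Lemma~\ref{key}. It restricts to a homomorphism $\pi_1(\tilde X,1)\to\Q$, and so defines $\varphi\colon H_1(\tilde X)\to\Q$. The value of $\varphi$ on any closed path $y^{(r)}$ is $|y|_r$, because the weights of a path from $1$ to $r$ and of its reverse cancel.

\begin{lem}\label{puncture}
If $\Sigma$ is a 2-chain in $M$ whose boundary lies in $\tilde X$, then $\varphi(\partial\Sigma)=\gamma_j\cdot\Sigma$.
\end{lem}

\begin{proof}
By \eqref{gens}, the meridians in (c) have weights $0$, $x_i-x_i$ and $v_i(r)$. So $\varphi$ is $1$ on a positive meridian of $\gamma_j$, and $0$ on meridians of the other components of the link $f^{-1}(\alpha\cup\gamma)$. Make $\Sigma$ transverse to this link, and delete a small disk around each intersection point. What remains is a homology in $\tilde X$ from $\partial\Sigma$ to a sum of meridians, one for each intersection point, taken with the sign of that point. Now apply $\varphi$.
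\end{proof}

\begin{proof}[Proof of Proposition~\ref{solvable}]
If \eqref{system} has a solution, Lemma~\ref{puncture} gives $\gamma_j\cdot\Sigma=0$ for every 2-cycle $\Sigma$. By Poincar\'e duality, $\gamma_j$ vanishes in $H_1(M;\Q)$.

Conversely, let $\gamma_j=\partial C$ for a rational 2-chain $C$, chosen to miss the points $1,2,3$. Let $|y|_r$ be the intersection number of $y^{(r)}$ with $C$. This is a weight, since homotopies in $\tilde X$ avoid $\partial C$. It is $1$ on a positive meridian of $\gamma_j$ and $0$ on meridians of the other components. By (c),
\[
|b_i|_r=v_i(r),\qquad |a_i|_{c(i)}=0,\qquad |a_i|_{w(i)}+|a_i|_{\bar w(i)}=0.
\]
So \eqref{gens} holds with $x_i=|a_i|_{w(i)}$, and $x$ solves \eqref{system} by Lemma~\ref{key}.
\end{proof}

\section{Evaluating linking numbers and proof of Theorem~\ref{main}}\label{evaluate}

\begin{proof}[Proof of Theorem~\ref{main}]
Solutions of \eqref{system} exist by Proposition~\ref{solvable}. Take any one, with its weight and its homomorphism $\varphi$, and choose $\Sigma$ with $\partial\Sigma=N\delta_k$, $N>0$. By Lemma~\ref{puncture}, fact (b) and Lemma~\ref{key},
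\[
\lk(\gamma_j,\delta_k)=\frac1N\,\gamma_j\cdot\Sigma=\varphi(\delta_k)=|q_0\cdots q_{t-1}|_k
=\sum_{i=0}^{t-1}|q_i|_{l^h(i)}=\sum_{i=0}^{t-1}z_i^\delta\bigl(l^h(i)\bigr).\qedhere
\]
\end{proof}

The next two subsections recover supplementary statements from~\cite{CK}. The proof above does not depend on them.

\subsection{Pseudo-branch curves with fewer than three closed lifts}\label{fewer}
Let $K$ and $L$ be arbitrary components of $f^{-1}(\gamma)$ and $f^{-1}(\delta)$. Set $v_i(r)=1$ if the lift of $g_i$ in sheet $r$ lies in $K$, and $v_i(r)=0$ otherwise. Our proofs used only this description of $v_i$. Hence both lemmas and Proposition~\ref{solvable} hold with $K$ in place of $\gamma_j$.

The curve $L$ is a concatenation of path lifts $\delta_k$, with $k$ ranging over some set $T\subset\{1,2,3\}$. If $K$ and $L$ are rationally null-homologous, the computation above gives
\[
\lk(K,L)=\varphi(L)=\sum_{k\in T}|q_0\cdots q_{t-1}|_k.
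\]
In other words, one sums the right side of \eqref{formula} over $k\in T$. This covers the situation of~\cite[Section 4.1]{CK}.

\subsection{Recovering the bounding 2-chain}
Proposition 1 of~\cite{CK} also builds a chain bounded by $\gamma_j$ from a solution $x$. To obtain it, cone $\alpha\cup\gamma$ to a point far below the diagram. This hangs a wall beneath each arc, and we orient the wall so that the arc appears positively in its boundary. Each lifted generator crosses exactly one lifted wall, once and positively. Give that wall the weight of that lifted generator as its coefficient. The resulting chain is
\[
C=\sum_{i=0}^{s-1}B_{j,i}+\sum_{i=0}^{m-1}x_i(A_{2,i}-A_{3,i}),
\]
where $B_{j,i}$, $A_{2,i}$ and $A_{3,i}$ are the names in~\cite{CK} for the walls crossed by $b_i^{(l^g(i))}$, $a_i^{(w(i))}$ and $a_i^{(\bar w(i))}$.

The coefficient of an edge in $\partial C$ is the intersection number of $C$ with a small positive loop around that edge. This is the weight of the word spelled by the walls that the loop crosses. Around a vertical edge beneath a crossing, the word is a Wirtinger relator, whose weight is $0$. Around a lifted arc, it is a meridian from (c), whose weight is $1$ on $\gamma_j$ and $0$ elsewhere. Therefore $\partial C=\gamma_j$.

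\section{An example}\label{example}

As a check on signs, we redo a computation from~\cite[Section 5]{CK}. There $\alpha$ is a connected sum of two trefoils, and $\gamma$ and $\delta$ are the curves called $\beta$ and $\omega_2$. The lift $\gamma_1$ has $l^g=(1,2,3,1,1,1,2,3,3,3)$. The data along $\alpha$, together with the solution of \eqref{system} found there, are as follows.
\[
\begin{array}{c|cccccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\text{letter}&b_7^{-1}&b_0^{-1}&a_{12}&a_7&b_6^{-1}&a_{10}&b_3^{-1}&a_5&b_6&b_3&b_2&a_0&b_0&a_3\\
c(i)&1&1&1&2&1&1&3&3&2&2&2&2&3&3\\
w(i)&2&2&2&1&2&2&2&2&3&3&3&3&2&2\\
x_i&-1&-2&-2&-1&-1&0&1&0&0&0&1&0&-1&0
\end{array}
\]
The curve $\delta$ spells $a_{10}b_3^{-1}b_6^{-1}a_5^{-1}$, so its crossing vectors are $e_3-e_1$, $-e_1$, $-e_2$ and $0$. Its path lifts arrive at these crossings in the sheets $(1,3,3,3)$, $(2,2,2,2)$ and $(3,1,1,1)$. Their weights are therefore $-1$, $-1$ and $0$. They join into one closed curve $L$, which is null-homologous according to~\cite{CK}. Section~\ref{fewer} gives $\lk(\gamma_1,L)=-2$, the value obtained there.

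\end{document}
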